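\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}

\title{Globally rigid graphs in $\ell_q^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the globally rigid graphs in $\ell_q^d$ for every dimension $d\geq 2$ and every non-integer exponent $q>1$. They are the $2$-connected graphs which still contain $d$ edge-disjoint spanning trees after any one edge is deleted. If $q$ is irrational, or rational with even numerator, then almost every placement of such a graph is globally rigid. In the plane we also treat odd integer exponents, which together with a theorem of Dewar, Hewetson and Nixon covers all non-Euclidean $\ell_q$-planes with $1<q<\infty$. Sharp connectivity criteria and a polynomial-time test follow.
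\end{abstract}

\section{Introduction}
A placement of a graph $G=(V,E)$ in a normed space $X$ is \emph{globally rigid} if every placement with the same edge lengths is its image under an isometry of $X$. Following \cite{DN}, the graph $G$ is \emph{globally rigid} in $X$ if its globally rigid placements form a set with non-empty interior. In Euclidean space, global rigidity is a generic property \cite{Con,GHT}. Hendrickson \cite{Hen} found necessary conditions in terms of connectivity and redundant rigidity. These are sufficient in the plane \cite{JJ}, but not in higher dimensions \cite{Con91}.

Global rigidity for non-Euclidean norms has been studied in \cite{Dew,DHN,DN,ST}. The closest results to ours are the following. Dewar, Hewetson and Nixon \cite{DHN} showed that a graph is globally rigid in a non-Euclidean analytic normed plane exactly when it is $2$-connected and has two edge-disjoint spanning trees after the deletion of any edge. Among $\ell_q$-planes this covers the even integers $q\geq4$. For these exponents, Sugiyama and Tanigawa \cite{ST} proved that global rigidity is a generic property in the plane, and gave a sufficient condition by stress matrices in all dimensions. These papers leave open the characterisation problem in dimension $d\geq3$, and for exponents which are not even integers. We solve it for all $d\geq 2$ and all non-integer $q>1$: a graph is globally rigid in $\ell_q^d$ if and only if it is $2$-connected and has $d$ edge-disjoint spanning trees after the deletion of any edge. We know of no published characterisation of this kind in $\ell_q^d$ for any $q$ when $d\geq 3$. Integer exponents in dimension $d\geq3$ are not settled here.

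The method has a parallel in the work of Dewar and Kitson on cylindrical normed spaces \cite{DK}. There a placement colours the edges, the rigidity matrix splits into monochrome blocks, and a construction on decreasing scales makes a prescribed tree into a colour class. A smooth norm induces no such colouring. However, when $q$ is not an integer, any prescribed colouring appears after analytic continuation in the positions of the joints. (Algebraic properties of square roots play a related role for conic frameworks in \cite{CAPR}.) We then grow a stress along the monochrome trees, on decreasing scales, until its stress matrices have maximal rank.

Section \ref{s:frameworks} introduces stress matrices and contains the key lemma just described. The characterisation is Theorem \ref{t:main} in Section \ref{s:global}. Section \ref{s:examples} applies it to highly connected graphs and to edge-transitive graphs. In Section \ref{s:related} we discuss algorithms, treat odd exponents in the plane, and list the cases which remain.

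\section{Frameworks in $\ell_q^d$}\label{s:frameworks}
Throughout, $d\geq2$ and $q\in(1,\infty)\setminus\{2\}$. Graphs are finite and simple, with $n=|V|\geq2$, and a $2$-connected graph has at least three vertices. A \emph{placement} is a vector $p\in(\R^d)^V$. We write $p=(x_1,\dots,x_d)$, where $x_i\in\R^V$ lists the $i$-th coordinates of the joints. Two placements are \emph{equivalent} if they have the same edge lengths, and \emph{congruent} if they differ by an isometry. Every isometry of $\ell_q^d$ is a translation composed with an element of the finite group $\Gamma$ of signed permutation matrices. The words ``null'' and ``almost every'' refer to Lebesgue measure unless stated otherwise.

\subsection{Stress matrices}
Fix an ordering of $V$. For an edge $e=uv$ with $u>v$ put $\tau_e(x)=x(u)-x(v)$, and let $B$ be the matrix of the map $x\mapsto(\tau_e(x))_{e\in E}$. Define
\[
h(x)=\big(|\tau_e(x)|^q\big)_{e\in E},\qquad f(p)=h(x_1)+\dots+h(x_d).
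\]
Two placements are equivalent exactly when they have the same image under $f$. To factor out translations, fix $v_0\in V$, let $W=\{x\in\R^V:x(v_0)=0\}$, and regard placements as points of $P=W^d$. This space has dimension $N=d(n-1)$. The map $f:P\to\R^E$ is $C^1$, and it is proper when $G$ is connected.

A \emph{chamber} is a connected component of the set of placements with $\tau_e(x_i)\neq0$ for all $e$ and $i$. On each chamber $f$ is analytic. For $w\in\C^{E\times d}$, let $R(w)$ be the $|E|\times N$ matrix obtained from
\[
\big[\,\diag(w_{e,1})B\quad\cdots\quad\diag(w_{e,d})B\,\big]
\]
by deleting the column of $v_0$ in each block. Then $df(p)=qR(w(p))$, where
\[
w(p)_{e,i}=\sgn(\tau_e(x_i))\,|\tau_e(x_i)|^{q-1}.
\]
We call $p$ \emph{regular} if it lies in a chamber and $df(p)$ has rank $N$. A \emph{stress} of $p$ is a vector $\omega\in\R^E$ with $\omega^TR(w(p))=0$. Equivalently, each $x_i$ is a critical point of the function $\omega\cdot h$. The \emph{stress matrices} of $\omega$ are
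\begin{equation}\label{e:L}
L_i=B^T\diag\big(\omega_ew_{e,i}/\tau_e(x_i)\big)B,\qquad 1\leq i\leq d,
\end{equation}
with $w=w(p)$; for even $q$ these appear in \cite{ST}. The Hessian of $\omega\cdot h$ at $x_i$ is $q(q-1)L_i$. The kernel of $L_i$ contains $x_i$ and the constant vectors. We call $p$ \emph{non-degenerate} if it is regular and has a stress for which every $L_i$ has rank $n-2$.

\subsection{Circuits}
A graph is \emph{$(d,d)$-sparse} if each non-empty set of $k$ vertices spans at most $d(k-1)$ edges, and \emph{$(d,d)$-tight} if in addition $|E|=N$.

\begin{theorem}[Nash-Williams \cite{NW}, Tutte \cite{Tut}]\label{t:nw}
A graph contains $d$ edge-disjoint spanning trees if and only if every partition of its vertices into $k$ parts has at least $d(k-1)$ crossing edges. It is the union of $d$ edge-disjoint spanning trees if and only if it is $(d,d)$-tight.
\end{theorem}

The $(d,d)$-sparse edge sets are the independent sets of a matroid, the union of $d$ copies of the graphic matroid. By a \emph{circuit} we mean a graph formed by a circuit of this matroid. A circuit has $N+1$ edges, and deleting any one of them leaves a $(d,d)$-tight graph. Adding the counts on the two sides of a separation shows that a circuit is $2$-connected.

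We call $G$ \emph{redundantly $d$-tree-connected} if $G-e$ contains $d$ edge-disjoint spanning trees for every edge $e$. The next lemma is a form of a known fact about matroid connectivity; see \cite{Dew,KM}.

\begin{lemma}\label{l:circuits}
Let $G$ be $2$-connected and redundantly $d$-tree-connected, and let $G_0$ be the union of edge-disjoint spanning trees $T_1,\dots,T_d$ of $G$. For each edge $e$ of $G$ not in $G_0$, let $G_e$ be the unique circuit in $G_0+e$.
\begin{enumerate}[(i)]
\item Each $T_i\cap G_e$ is a spanning tree of $G_e$.
\item The circuits $G_e$ cover $E$. Any two of them are joined by a sequence of such circuits in which consecutive terms share an edge.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G_e$ has $k$ vertices then the $d$ forests $T_i\cap G_e$ have $d(k-1)$ edges in total. This proves (i). By redundancy, each edge of the basis $G_0$ can be exchanged for an edge $e$ outside it, and so lies in $G_e$.

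Now group the circuits into classes which are connected under edge-sharing. By (i), the classes partition the edges of $T_1$ into subtrees, and each edge of $G$ has both ends in one of these subtrees. If there were two or more classes, a vertex lying in two of the subtrees would be a cut vertex of $G$.
\end{proof}

\subsection{Key Lemma}
Let $G$ be a circuit and fix an edge $e_0=st$. Let $p=(x_1,\dots,x_d)\in(\C^V)^d$ have all $\tau_e(x_i)\neq0$, and let $w\in\C^{E\times d}$ be arbitrary. The signed maximal minors of the $(N+1)\times N$ matrix $R(w)$ form a vector $\omega(w)$ in its left kernel. Use this vector to form the matrices \eqref{e:L}, delete the rows and columns of $s$ and $t$ to obtain $L_i'$, and set
\[
\Psi(p,w)=\prod_{i=1}^d\det L_i'.
\]
This is a polynomial in $w$ whose coefficients are rational functions of $p$. Since $n\geq3$, if $\Psi(p,w)\neq0$ then $\omega(w)\neq0$. Hence a real placement $p$ in a chamber is non-degenerate whenever $\Psi(p,w(p))\neq0$.

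\begin{lemma}\label{l:key}
Let $G$ be a circuit, and let $G-e_0$ be the edge-disjoint union of spanning trees $T_1,\dots,T_d$. Let $\zeta\in\C\setminus\{0,1\}$. Put $\zeta_{e,i}=\zeta$ if $i\geq2$ and $e\in T_i$, and $\zeta_{e,i}=1$ otherwise. Let $x^0\in\R^V$ be strictly increasing. Then every neighbourhood of $p^0=(x^0,\dots,x^0)$ in $(\C^V)^d$ contains a point $p$ such that
\[
\Psi(p,w)\neq0,\qquad\text{where } w_{e,i}=\zeta_{e,i}\,\tau_e(x_i)^{q-1}.
\]
Here powers take their principal values.
\end{lemma}

\begin{proof}
Give the edges of $T_i$ colour $i$, and give $e_0$ colour $1$. Write $\tau_e^0=\tau_e(x^0)>0$.

At $p=p^0$, divide row $e$ of $R(w)$ by $(\tau^0_e)^{q-1}$ and subtract the first block of columns from each of the others. For $i\geq2$, block $i$ is now supported on the rows of $T_i$. The rows other than $e_0$ form a block triangular matrix whose diagonal blocks are non-zero multiples of the reduced incidence matrices of $T_1,\dots,T_d$. So $R(w)$ has rank $N$ at $p^0$, and hence near $p^0$. It therefore suffices to find $p$ arbitrarily close to $p^0$, and a vector in the left kernel of $R(w)$, for which all the $L_i'$ are invertible.

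For $\alpha\in\C^E$ and $x$ near $x^0$, define
\[
\Phi_\alpha(x)=\frac1q\sum_{e\in E}\alpha_e(\tau_e^0)^{1-q}\tau_e(x)^q,\qquad \alpha^i=(\zeta_{e,i}\alpha_e)_{e\in E}.
\]
At $x^0$, the function $\Phi_\alpha$ has value $\frac1q\,x^0\cdot B^T\alpha$, gradient $B^T\alpha$ and Hessian $(q-1)B^T\diag(\alpha_e/\tau_e^0)B$.

Let $C$ be the cycle in $T_1+e_0$. For a vertex set $U\supseteq V(C)$ write $U^\circ=U\setminus\{s,t\}$. A \emph{$U$-state} is a tuple $(\alpha;x_1,\dots,x_d)$ such that $\alpha$ is supported on edges with both ends in $U$, each $x_i$ agrees with $x^0$ outside $U^\circ$, and for each $i$:
\begin{enumerate}[(a)]
\item $x_i$ is a critical point of $\Phi_{\alpha^i}$ in the variables indexed by $U^\circ$;
\item the Hessian at $x_i$ in these variables is invertible;
\item $\Phi_{\alpha^i}(x_i)=0$.
\end{enumerate}
Call $U$ \emph{good} if there are $U$-states with all the $x_i$ arbitrarily close to $x^0$.

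It is enough to show that $V$ is good. Indeed, in a $V$-state the gradient $g$ of $\Phi_{\alpha^i}$ at $x_i$ is supported on $\{s,t\}$. Translation invariance gives $g_t=-g_s$. Euler's identity and (c) give $g_s(x^0(s)-x^0(t))=0$, so $g=0$. Thus $\omega_e=\alpha_e(\tau_e^0)^{1-q}$ defines a vector in the left kernel of $R(w)$, and its matrices $L_i'$ are invertible by (b).

We will use the following observation. Let $\pi\in\{0,\pm1\}^E$ be the unit flow along a path from $u$ to $v$, so that $B^T\pi=1_u-1_v$. Suppose the Hessian of $\Phi_\pi$ at $x^0$ sends $z\in\C^V$ to a vector which vanishes at the interior vertices of the path. Then $\tau_e(z)/\tau_e^0$ is constant along the path, so $z$ is an affine function of $x^0$ on the path. If also $z(u)=z(v)=0$, then $z$ vanishes on the path, since $x^0(u)\neq x^0(v)$. So the Hessian is invertible in the interior variables.

In particular $V(C)$ is good. Take $\alpha$ to be a unit flow around $C$, take every $x_i=x^0$, and apply the observation to the path $C-e_0$. Now suppose that $U\neq V$ is good. We will find a larger good set. Let $J$ be the set of colours of the edges with both ends in $U$, and note that $1\in J$.

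\begin{claim}\label{c:piece}
There are a colour $j$, a non-empty set $U'\subseteq V\setminus U$, and vectors $\psi,\psi'\in\R^E$ supported on edges of $T_j$ with both ends in $U\cup U'$, such that:
\begin{enumerate}[(i)]
\item $B^T\psi$ and $B^T\psi'$ vanish on $U'$;
\item the Hessian of $\Phi_\psi$ at $x^0$ is invertible in the variables indexed by $U'$;
\item if $j\in J$ then $\psi'=0$, and if $j\notin J$ then $\Phi_\psi(x^0)=0\neq\Phi_{\psi'}(x^0)$.
\end{enumerate}
\end{claim}

\begin{proof}
Since $G$ is a circuit, $U$ spans at most $d(|U|-1)$ edges, and one of these is $e_0$. So some $T_j$ induces a disconnected graph on $U$. Hence $T_j$ contains an \emph{ear}: a path with ends in $U$ whose interior is non-empty and lies outside $U$. If $j\in J$, let $U'$ be the interior of the ear, $\psi$ the unit flow along it, and $\psi'=0$.

Suppose $j\notin J$. Take the smallest subtree of $T_j$ containing three chosen vertices of $U$, and cut it into pieces at the vertices of $U$. Each piece is an ear or a \emph{tripod}, meaning three paths from distinct vertices of $U$ to a common centre which otherwise avoid $U$ and each other. There is either a tripod or a pair of ears with disjoint interiors. Let $U'$ be the set of vertices outside $U$ in this tripod or pair.

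For two ears with unit flows $\pi_1,\pi_2$, put $b_l=\Phi_{\pi_l}(x^0)\neq0$. Then $\psi=b_2\pi_1-b_1\pi_2$ and $\psi'=\pi_1$ have the required properties.

For a tripod with centre $c$, let $\pi_1,\pi_2,\pi_3$ be the unit flows from its leaves to $c$, and let $a_1,a_2,a_3$ be the values of $x^0$ at the leaves. Put
\[
\psi=(a_2-a_3)\pi_1+(a_3-a_1)\pi_2+(a_1-a_2)\pi_3,\qquad\psi'=\pi_1-\pi_2.
\]
Then (i) and (iii) hold. For (ii), take a kernel vector $z$ on $U'$ and extend it by zero. It is an affine function of $x^0$ along each leg. With $a=x^0(c)$, the equation at $c$ is
\[
z(c)\left(\frac{a_2-a_3}{a-a_1}+\frac{a_3-a_1}{a-a_2}+\frac{a_1-a_2}{a-a_3}\right)=0.
\]
The bracket equals $\pm(a_1-a_2)(a_2-a_3)(a_3-a_1)/\prod_l(a-a_l)$, which is non-zero. So $z(c)=0$, and then $z=0$.
\end{proof}

Put $\psi_\theta=\psi+\theta\psi'$. Let $z\in\C^U$ be near $x^0|_U$ and let $\theta$ be near $0$. By (i), (ii) and the implicit function theorem, there is a holomorphic choice of $\chi(z,\theta)\in\C^{U'}$ near $x^0|_{U'}$ which is a non-degenerate critical point of $\Phi_{\psi_\theta}(z,\cdot)$. Let $\Theta(z,\theta)$ be the critical value. By (i) we have $\chi(x^0|_U,\theta)=x^0|_{U'}$, and so
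\[
\Theta(x^0|_U,\theta)=\Phi_\psi(x^0)+\theta\,\Phi_{\psi'}(x^0).
\]

Now fix a $U$-state with all the $x_i$ very close to $x^0$. If $i\notin J$ then $\alpha^i=\alpha^1$, so we may assume that $x_i=x_1$. If $j\in J$ put $\theta_0=0$. If $j\notin J$ then, by (iii), the function $\Theta(x_1|_U,\cdot)$ has a simple zero $\theta_0$ close to $0$.

For each $l\in J$ choose an edge $g_l$ of colour $l$ with both ends in $U$. For $\eta\in\C^J$ and $\epsilon\in\C$ put
\[
\alpha_\eta=\alpha+\sum_{l\in J}\eta_l1_{g_l},\qquad\beta=\alpha_\eta+\epsilon\psi_\theta.
\]
Then $\beta^i=\alpha_\eta^i+\epsilon c_i\psi_\theta$, where $c_i=\zeta$ if $i=j\geq2$, and $c_i=1$ otherwise. Consider the function
\begin{equation}\label{e:reduced}
z\mapsto\Phi_{\alpha^i_\eta}(z)+\epsilon c_i\,\Theta(z,\theta)
\end{equation}
of the variables indexed by $U^\circ$. By (a) and (b), for $(\eta,\theta,\epsilon)$ near $(0,\theta_0,0)$ it has a non-degenerate critical point $z_i$ near $x_i|_U$, which depends holomorphically on the parameters. Let $\kappa_i(\eta,\theta,\epsilon)$ be the critical value.

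Extend $z_i$ by $\chi(z_i,\theta)$ on $U'$ and by $x^0$ elsewhere. For $\epsilon\neq0$, the resulting point satisfies (a) and (b) for $\beta$ and the set $U\cup U'$. Indeed, the $U'$-block of the Hessian is invertible, and its Schur complement is the Hessian of \eqref{e:reduced}. It remains to make every $\kappa_i$ vanish with $\epsilon\neq0$. For $i\notin J\cup\{j\}$ we have $\kappa_i=\kappa_1$, so these indices can be ignored.

When $\epsilon=0$, each $\kappa_i$ is independent of $\theta$, and it vanishes at $\eta=0$ by (c). The derivative of a critical value with respect to a parameter is the partial derivative of the function at the critical point. So at $(0,\theta_0,0)$,
\[
\frac{\partial\kappa_i}{\partial\eta_l}=\frac1q\,\zeta_{g_l,i}\,(\tau^0_{g_l})^{1-q}\,\tau_{g_l}(x_i)^q\qquad(i,l\in J).
\]
The matrix $(\zeta_{g_l,i})_{i,l\in J}$ has determinant $(\zeta-1)^{|J|-1}\neq0$. Since the $x_i$ are close to $x^0$, the matrix $(\partial\kappa_i/\partial\eta_l)$ is invertible. If $j\in J$, the implicit function theorem now gives a solution $\eta$ for every small $\epsilon$.

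Suppose $j\notin J$. Then $\kappa_j=\kappa_1$ whenever $\epsilon=0$, so $\kappa'=(\kappa_j-\kappa_1)/\epsilon$ is holomorphic, and
\[
\kappa'(0,\theta,0)=(\zeta-1)\,\Theta(x_1|_U,\theta).
\]
The functions $\kappa_i$ $(i\in J)$ and $\kappa'$ all vanish at $(0,\theta_0,0)$. Their Jacobian with respect to $(\eta,\theta)$ at this point is block triangular, and it is invertible because $\theta_0$ is a simple zero. Again there is a solution for every small $\epsilon$.

In both cases a small $\epsilon\neq0$ gives a $(U\cup U')$-state. It is as close to $x^0$ as we please, provided the $U$-state was close enough. So $U\cup U'$ is good, and by induction $V$ is good.
\end{proof}

\subsection{Non-degenerate placements}
Call a placement \emph{ordered} if $x_1,\dots,x_d$ are all strictly increasing with respect to the ordering of $V$. Since that ordering was arbitrary, results about ordered placements apply whenever the $d$ coordinates are injective and rank the vertices in the same way.

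\begin{proposition}\label{p:nondeg}
Let $G$ be a circuit and suppose that $q$ is not an integer.
\begin{enumerate}[(a)]
\item Almost every ordered placement is non-degenerate.
\item If $q$ is irrational, or $q=a/b$ in lowest terms with $a$ even, then almost every placement is non-degenerate.
\end{enumerate}
\end{proposition}

\begin{proof}
The set
\[
M=\{(x,\lambda)\in\C^V\times\C^E:\exp\lambda_e=\tau_e(x)\text{ for all }e\}
\]
is a covering space of the complement of the hyperplanes $\tau_e=0$ in $\C^V$. This complement is connected. Since $G$ is simple, the hyperplanes are distinct, so a small loop around a general point of the hyperplane $\tau_e=0$ adds $2\pi\mathrm{i}$ to $\lambda_e$ and changes no other coordinate of $\lambda$. Hence $M$, and therefore $M^d$, is a connected complex manifold.

Substituting $w_{e,i}=\exp((q-1)\lambda_{e,i})$ into $\Psi$ gives a holomorphic function $\tilde\Psi$ on $M^d$. Choose $T_1,\dots,T_d$ by Theorem \ref{t:nw}. Near $p^0$, consider the sheet on which $\lambda_{e,i}$ is the principal logarithm of $\tau_e(x_i)$, increased by $2\pi\mathrm{i}$ when $i\geq2$ and $e\in T_i$. On this sheet, $w$ is as in Lemma \ref{l:key} with $\zeta=\exp(2\pi\mathrm{i}q)\neq1$. So $\tilde\Psi$ is not identically zero. By the identity theorem, it does not vanish identically on the lift of any open set of real placements.

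(a) The ordered placements lie in the chamber where all $\tau_e(x_i)>0$. Lifting this chamber with real $\lambda$ gives $w=w(p)$. So $\Psi(p,w(p))$ is a non-zero analytic function on the chamber, and its zero set is null.

(b) Suppose $q=a/b$ with $a$ even, so that $b$ is odd. Lift any chamber by putting $\lambda_{e,i}=\log|\tau_e(x_i)|+\pi\mathrm{i}b$ when $\tau_e(x_i)<0$, and taking $\lambda_{e,i}$ real otherwise. Then $w=w(p)$ again, and we conclude as in (a).

Suppose $q$ is irrational. On a lift of any chamber, $w(p)_{e,i}=c_{e,i}\exp((q-1)\lambda_{e,i})$ for some non-zero constants $c_{e,i}$. If $\Psi(p,w(p))$ vanished identically on the chamber, the same expression would vanish on all of $M^d$. Over a fixed $p$, the quantities $c_{e,i}\exp((q-1)\lambda_{e,i})$ range independently over infinite sets. So the polynomial $\Psi(p,\cdot)$ would be zero for every $p$, contradicting Lemma \ref{l:key}.
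\end{proof}

\section{Global rigidity in $\ell_q^d$}\label{s:global}
We first pass from stress matrices to global rigidity, then prove the necessary conditions, and finally combine the two. The three propositions in this section hold for every $q\in(1,\infty)\setminus\{2\}$.

\subsection{Sufficient conditions}
For even $q$, the next result is a case of the stress condition in \cite{ST}. That condition extends Connelly's \cite{Con} and is proved using the theory of weakly defective varieties (see \cite{CC}). The following real-analytic proof adapts the same idea to arbitrary $q$.

\begin{proposition}\label{p:circuit}
Almost every non-degenerate placement of a circuit is globally rigid.
\end{proposition}

\begin{proof}
By the area formula \cite[3.2.3]{Fed}, the image under $f$ of the set of non-regular placements has $N$-dimensional Hausdorff measure zero. Cover the regular placements by countably many open sets $O_k$, on each of which $f$ is an analytic embedding onto a hypersurface of $\R^E$. Applying the area formula on each $O_k$ shows that almost every regular placement is equivalent only to regular placements.

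The set $A_{kl}=\{p\in O_k:f(p)\in f(O_l)\}$ is, near each of its points, the zero set of an analytic function. So the points of $A_{kl}$ which are not interior points form a null set. Hence, for almost every non-degenerate $p$ and every $p'$ equivalent to $p$, there is an analytic diffeomorphism $\gamma$ from a neighbourhood of $p$ to a neighbourhood of $p'$ with
\[
\gamma(p)=p',\qquad f\circ\gamma=f.
\]
We may assume that all placements in the domain of $\gamma$ are non-degenerate, and that the entries of each $x_i$ outside $v_0$ are linearly independent over $\mathbb{Q}$ at the given point $p$. Write $p'=(y_1,\dots,y_d)$ and fix $j$.

For $\mu$ near $1$, let $p'(\mu)$ be obtained from $p'$ by replacing $y_j$ with $\mu y_j$, and let $p(\mu)=\gamma^{-1}(p'(\mu))$. The image of $df(p'(\mu))$ does not depend on $\mu$, and it equals the image of $df(p(\mu))$. So a non-zero stress $\omega$ of $p$ is also a stress of $p(\mu)$. Thus each $x_i(\mu)$ is a critical point of $\omega\cdot h$. Differentiating at $\mu=1$ gives $L_i\dot x_i=0$. By non-degeneracy, $\dot x_i=m_ix_i$ for some scalar $m_i$. Differentiating the identity $f(p'(\mu))=f(p(\mu))$ now gives
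\begin{equation}\label{e:span}
h(y_j)=\sum_{i=1}^dm_ih(x_i).
\end{equation}

Let $H_i$ be the image of $dh(x_i)$, and let $H'$ be the image of $dh(y_j)$. Since $p$ is regular, the spaces $H_i$ are independent, each has dimension $n-1$, and $0\neq h(x_i)\in H_i$. So the span $\Lambda$ of $h(x_1),\dots,h(x_d)$ has dimension $d$.

The argument for \eqref{e:span} applies throughout the domain of $\gamma$, and the coefficients $m_i$ are analytic there. Differentiating \eqref{e:span} with respect to $x_i$ shows that $H_i\subseteq H'+\Lambda$ whenever $m_i\neq0$. As $h(y_j)$ is a non-zero vector in $H'\cap\Lambda$, we have $\dim(H'+\Lambda)\leq n-2+d$. If two of the $m_i$ were non-zero, this dimension would be at least $2(n-2)+d$, which is impossible since $n\geq3$.

So each $h(y_j)$ is a multiple of some $h(x_{\sigma(j)})$. The vectors $h(y_j)$ are independent because $p'$ is regular, so $\sigma$ is a permutation. From $f(p')=f(p)$ we get $h(y_j)=h(x_{\sigma(j)})$.

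Thus $\tau_e(y_j)=\pm\tau_e(x_{\sigma(j)})$ for every edge $e$. If the sign were not constant on some cycle, we would obtain a non-trivial integer relation among the entries of $x_{\sigma(j)}$. Any two edges of the $2$-connected graph $G$ lie on a common cycle, so $y_j=\pm x_{\sigma(j)}$. Hence $p'$ is congruent to $p$.
\end{proof}

Call a placement \emph{asymmetric} if, for all distinct vertices $u$ and $v$, the coordinates of $p_u-p_v$ are non-zero and have distinct absolute values. Almost every placement is asymmetric. For such a placement, an isometry is determined by its values at any two joints.

\begin{proposition}\label{p:glue}
Let $G$ and the circuits $G_e$ be as in Lemma \ref{l:circuits}. Let $O$ be a non-empty open set of placements of $G$, almost all of which restrict to non-degenerate placements of every $G_e$. Then almost every placement in $O$ is globally rigid, and the graph $G$ is globally rigid.
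\end{proposition}

\begin{proof}
By Proposition \ref{p:circuit}, almost every $p\in O$ is asymmetric and restricts to a regular, globally rigid placement of each $G_e$. Let $p'$ be equivalent to such a $p$. On each $G_e$ the two placements differ by an isometry. These isometries coincide for circuits which share an edge, so by Lemma \ref{l:circuits}(ii) they all coincide. Thus $p$ is globally rigid. Similarly, a vector in the kernel of $df(p)$ is a translation on each $G_e$, and hence on $G$. So $p$ is regular.

It remains to show that $p$ is an interior point of the set of globally rigid placements. Suppose $p_k\to p$, and $p_k'$ is equivalent but not congruent to $p_k$. Since $f$ is proper, a subsequence of $(p_k')$ converges to a placement equivalent to $p$. After applying an element of $\Gamma$, we may assume that the limit is $p$. This contradicts the injectivity of $f$ near the regular point $p$.
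\end{proof}

\subsection{Necessary conditions}
The following analogue of Hendrickson's theorem \cite{Hen} was obtained for analytic norms in \cite{DHN}. We use the mod $2$ degree, as in \cite{GHT}, since this needs little smoothness.

\begin{proposition}\label{p:nec}
Unless $G$ is $2$-connected and redundantly $d$-tree-connected, almost every placement of $G$ in $\ell_q^d$ fails to be globally rigid.
\end{proposition}

\begin{proof}
Almost every placement is asymmetric, lies in a chamber, and has a neighbourhood on which $df$ has constant rank. Suppose such a placement $p$ is globally rigid. Then $f^{-1}(f(p))=\Gamma p$ is finite, so $p$ is regular by the constant rank theorem. In particular, $G$ is connected and $n\geq3$.

If $G$ had a cut vertex $v$, then reflecting one side of the cut in the point $p_v$ would give an equivalent placement. By asymmetry it would not be congruent to $p$. So $G$ is $2$-connected.

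Suppose $G$ is not redundantly $d$-tree-connected. By Theorem \ref{t:nw}, there is a partition of $V$ into $k\geq2$ parts with at most $d(k-1)$ crossing edges. Let $Q\subseteq P$ be the subspace of placements which are constant on each part, so that $m=\dim Q=d(k-1)$. Let $F$ be the map on $p+Q$ given by the coordinates of $f$ at the crossing edges. The other coordinates of $f$ are constant on $p+Q$. So $F$ is proper and $dF(p)$ is injective. Hence there are exactly $m$ crossing edges, and $F:p+Q\to\R^m$ is a local diffeomorphism at $p$.

If some part has two or more vertices, let $\Gamma_0$ be the trivial group. Otherwise $p+Q=P$, and we let $\Gamma_0=\Gamma$. In both cases $\Gamma_0$ acts on $p+Q$ and preserves $F$. By asymmetry and global rigidity, $F^{-1}(F(p))=\Gamma_0p$ is a free orbit.

The set $\Sigma$ of points with non-trivial stabiliser is empty or a finite union of subspaces of codimension at least $n-1\geq2$. So $F(\Sigma)$ is closed and has Hausdorff dimension at most $m-2$. Its complement $Y$ in $\R^m$ is therefore connected, and it contains $F(p)$. Now $F$ induces a proper map of $m$-manifolds $F^{-1}(Y)/\Gamma_0\to Y$. Its mod $2$ degree is $1$ when computed at $F(p)$, and $0$ when computed at a point with a negative coordinate. This is a contradiction.
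\end{proof}

\subsection{The characterisation}
\begin{theorem}\label{t:main}
Let $d\geq2$, let $q>1$ be a real number which is not an integer, and let $G$ be a graph with at least two vertices. The following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is globally rigid in $\ell_q^d$.
\item Almost every ordered placement of $G$ in $\ell_q^d$ is globally rigid.
\item $G$ is $2$-connected and redundantly $d$-tree-connected.
\end{enumerate}
If $q$ is irrational, or has even numerator in lowest terms, these are also equivalent to:
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item Almost every placement of $G$ in $\ell_q^d$ is globally rigid.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{p:nec}, each of (i), (ii) and (iv) implies (iii). Suppose (iii) holds. An ordered placement of $G$ restricts to an ordered placement of each circuit $G_e$. So (i) and (ii) follow from Propositions \ref{p:nondeg}(a) and \ref{p:glue}. For the stated exponents, (iv) follows in the same way from Proposition \ref{p:nondeg}(b).
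\end{proof}

\section{Examples}\label{s:examples}
In this section $q$ is not an integer. By Theorem \ref{t:nw}, a connected graph is redundantly $d$-tree-connected exactly when every partition into $k\geq2$ parts has more than $d(k-1)$ crossing edges.

\subsection{Connectivity criteria}
\begin{corollary}\label{c:conn}
Every $2$-connected, $2d$-edge-connected graph is globally rigid in $\ell_q^d$.
\end{corollary}

\begin{proof}
A partition into $k\geq2$ parts has at least $dk$ crossing edges. Apply Theorem \ref{t:main}.
\end{proof}

The value $2d$ cannot be lowered. A $(2d-1)$-regular graph has at most $d(n-1)$ edges, so it is never globally rigid in $\ell_q^d$, even if it is $(2d-1)$-connected.

\begin{example}
Two copies of $K_7$ glued along an edge form a $2$-connected, $6$-edge-connected graph. It is globally rigid in $\ell_q^3$. In Euclidean $3$-space it is flexible, since one copy can rotate about the common edge.
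\end{example}

\subsection{Edge-transitive graphs}
\begin{corollary}
A $2$-connected edge-transitive graph is globally rigid in $\ell_q^d$ if and only if $|E|>d(|V|-1)$. In particular, for $n\geq2$ the graph $K_n$ is globally rigid if and only if $n\geq2d+1$, and $K_{a,b}$ is globally rigid if and only if $ab>d(a+b-1)$.
\end{corollary}

\begin{proof}
The count is necessary by Theorem \ref{t:main}. Conversely, a uniformly random spanning tree contains each edge with probability $(|V|-1)/|E|$. It always contains at least $k-1$ of the crossing edges of a partition into $k$ parts. So for $k\geq2$ there are at least $(k-1)|E|/(|V|-1)>d(k-1)$ crossing edges.
\end{proof}

\section{Related work}\label{s:related}
\subsection{Algorithms}
Edmonds' matroid partition algorithm \cite{Edm} decides in polynomial time whether a graph contains $d$ edge-disjoint spanning trees. Applying it to each $G-e$, and testing for a cut vertex, gives a deterministic polynomial-time test for global rigidity of graphs in $\ell_q^d$ when $q$ is not an integer.

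\subsection{Odd exponents in the plane}
If $q$ is an integer then analytic continuation produces no new colourings. For odd $q$, the signs attached to a chamber can be used instead. In the plane, suitable chambers are provided by the following result.

\begin{theorem}[Clinch and Kitson \cite{CK}]\label{t:ck}
If a simple graph is the edge-disjoint union of spanning trees $T_1$ and $T_2$, then there are $a,b\in\R^V$ with $|\tau_e(a)|>|\tau_e(b)|$ for $e\in T_1$ and $|\tau_e(a)|<|\tau_e(b)|$ for $e\in T_2$.
\end{theorem}

\begin{theorem}\label{t:plane}
Let $q\in(1,\infty)\setminus\{2\}$. A graph with at least two vertices is globally rigid in $\ell_q^2$ if and only if it is $2$-connected and redundantly $2$-tree-connected.
\end{theorem}

\begin{proof}
For even $q$ this is the theorem of \cite{DHN} quoted in the introduction, and for non-integer $q$ it is Theorem \ref{t:main}. Let $q$ be odd. Necessity is Proposition \ref{p:nec}.

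For sufficiency, choose $T_1,T_2$ as in Lemma \ref{l:circuits}, and then $a,b$ as in Theorem \ref{t:ck}. After a small perturbation, the placement $(a+b,a-b)$ lies in a chamber $O$ of $G$. Let $\sigma_{e,i}$ be the sign of $\tau_e(x_i)$ on $O$. Then $\sigma_{e,1}\sigma_{e,2}$ equals $1$ on $T_1$ and $-1$ on $T_2$. Since $q-1$ is even, $w(p)_{e,i}=\sigma_{e,i}\tau_e(x_i)^{q-1}$ on $O$.

Consider one of the circuits $G_{e_0}$. On $O$, its function $\Psi(p,w(p))$ is a rational function of $p$. Changing the sign of a row or a column of the array $w$ changes $\Psi$ at most by a sign. Multiply row $e$ by $\sigma_{e,1}$, for each $e$. If $\sigma_{e_0,1}\sigma_{e_0,2}=-1$, also change the sign of the second column and exchange the names of the two trees. By Lemma \ref{l:circuits}(i), the array is now the one in Lemma \ref{l:key} with $\zeta=-1$. So the rational function is not zero, and almost every placement in $O$ restricts to a non-degenerate placement of $G_{e_0}$. Proposition \ref{p:glue} completes the proof.
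\end{proof}

\subsection{Remaining cases}
Two questions are not answered here. The first is whether (i) and (iii) in Theorem \ref{t:main} are equivalent when $d\geq3$ and $q\geq3$ is an integer. The second is whether (iii) implies (iv) when $q$ is a non-integer rational with odd numerator, such as $3/2$. In both cases it would be enough to extend the relevant part of Proposition \ref{p:nondeg}.

\end{document}
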